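\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}

\begin{document}
\title[The density of analytic norms]{Analytic gluing of convex functions and the density of analytic norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a separable Banach space has one equivalent real analytic norm, then every equivalent norm on it can be approximated by real analytic norms. The same holds, without separability, for spaces that do not contain $c_0$. The proof rests on a way of gluing convex analytic functions whose radii of convergence are not bounded below.
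\end{abstract}
\maketitle

\section{Introduction and statements of results}

Let $X$ be a real Banach space. By a \emph{gauge} on $X$ we mean the Minkowski functional of a bounded convex set that has the origin in its interior. The even gauges are the equivalent norms. A gauge is called \emph{analytic} if it is real analytic on $X\setminus\{0\}$. We study the following question: if $X$ has one analytic norm, can every equivalent norm be approximated by analytic norms, uniformly on bounded sets?

For $C^k$ smoothness, $k\le\infty$, the corresponding problem goes back to \cite{DGZ}. H\'ajek and Talponen \cite{HT} solved it for all separable spaces; for non-separable results see \cite{BS} and \cite{ST}. The analytic case is a different matter, since a separable space with a $C^\infty$ norm need not have an analytic one \cite{HTr}. Deville, Fonf and H\'ajek answered the analytic question for $\ell_p$ and $L_p[0,1]$ with $p$ even \cite{DFH1}, and for separable polyhedral spaces \cite{DFH2}. Their constructions use polynomial norms or countably many linear functionals, and so do not apply to a general analytic norm. As far as I know, the question has remained open even for $c_0\oplus\ell_2$.

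When convexity is not required, analytic approximation has a longer history. It begins with Kurzweil \cite{K} and continues in \cite{Fry} and \cite{CH}. The recent preprint \cite{W} treats $C^0$ and $C^1$ approximation of mappings, and includes non-separable spaces with a separating polynomial.

Our main result answers the question for every separable space and for every reflexive space. Both cases are instances of the following condition.
\begin{itemize}
\item[(G)] For some $q>1$ and some set $\Gamma$ there are bounded operators $\ell_q(\Gamma)\to X$ and $\ell_q(\Gamma)\to X^*$ with dense ranges.
\end{itemize}

\begin{theorem}\label{main}
Let $X$ have an equivalent analytic norm. Suppose that $X$ is separable, or contains no copy of $c_0$, or, more generally, satisfies \textup{(G)}. Then for every gauge $f$ on $X$ and every $\eps>0$ there is an analytic gauge $\nu$ such that
$$
f\le \nu\le(1+\eps)f.
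$$
If $f$ is a norm, then $\nu$ can be chosen to be a norm.
\end{theorem}

I do not know whether the conclusion holds for every non-separable space that has an analytic norm.

As in \cite{DFH1,DFH2,HT}, the new unit ball will be a sublevel set of a series of convex functions. The difficulty is that the radii of convergence of the terms at a given point may tend to zero, and multiplying the terms by small weights does not repair this. The next theorem removes the difficulty. Let $B_R$ be the open ball of radius $R$ about the origin. Call a function on $B_R$ \emph{regular} if it is convex, Lipschitz and real analytic.

\begin{theorem}\label{glue}
Let $B=B_R$ be a ball in any real Banach space, and let $0<\eta<1$. Let each of the functions $u_n,v_n$, $n\ge1$, be a uniform limit of regular functions on $B$. Suppose that
$$
u_{n+1}\le u_n,\qquad v_n\le u_n,\qquad u_1(0)<0.
$$
Then there is a lower semicontinuous convex function $\Psi\colon B\to[0,\infty]$ such that

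\textup{1)} $\Psi$ is finite and analytic near each point $x$ with $\inf_n u_n(x)<0$;

\textup{2)} $\Psi(x)\le\eta$ if $v_n(x)\le-\eta$ for all $n$;

\textup{3)} $\Psi(x)\ge1$ if $v_n(x)\ge0$ for some $n$.
\end{theorem}

The functions $u_n$ and $v_n$ will be approximated with the help of the following result.

\begin{theorem}\label{poly}
Let $p$ be an even positive integer, and let $V\colon\ell_p(\Gamma)\to\R$ be convex and Lipschitz with respect to $\|\cdot\|_\infty$. For all $R,\eta>0$ there is a convex continuous polynomial $A$ on $\ell_p(\Gamma)$ such that $A\ge V$ everywhere and $A\le V+\eta$ on $B_R$.
\end{theorem}

The method resembles the proof of the approximation theorem for Bloch functions of Smith, Stolyarov and Volberg \cite{SSV}. They first write down a function that has the right values but is not analytic. They then remove this defect by means of local polynomial approximants and an analytic partition of unity made of normalized Gaussians, whose decay outweighs the growth of the polynomials. Here the defect is a lack of convexity. For Theorem \ref{glue} we put a two-term partition of unity like theirs inside the argument of a convex function. The correction that restores convexity has polynomial size, and the Gaussians allow us to give it an exponentially small coefficient. For Theorem \ref{poly} we glue local polynomial approximants and make a correction of the same kind. The use of Gaussians in analytic approximation is due to Whitney \cite{Wh} and, in Banach spaces, to Kurzweil \cite{K}. Our corrections are control functions in the sense of the theory of differences of convex functions; compare \cite{Ha}.

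Section 2 deduces Theorem \ref{main} from the other two theorems, which are proved in Sections 3 and 4. Section 5 contains examples.

\medskip

{\it Notation.} Constants denoted by $C$ may change from line to line. Primes denote Fr\'echet derivatives. When a point $x$ and a vector $h$ are fixed, $\dot F$ and $\ddot F$ are the first two derivatives of $t\mapsto F(x+th)$ at $t=0$. We write $F^+=\max(F,0)$, and $F^*$ is the Fenchel conjugate of $F$. A function is real analytic exactly when each point has a neighborhood in the complexification of $X$ to which the function extends holomorphically. For this fact and for the analytic implicit function theorem, see \cite{HJ}.

\section{The proof of Theorem \ref{main}, assuming Theorems \ref{glue} and \ref{poly}}

\subsection{Reduction to condition (G)}

A separable space with a Fr\'echet smooth norm has a separable dual \cite[Chapter II]{DGZ}, and so satisfies (G) with $q=2$.

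A space that has a $C^2$ norm and does not contain $c_0$ is superreflexive; see \cite{FWZ} or \cite[Section V.3]{DGZ}. Every superreflexive space $Z$ admits a bounded injective operator into some $\ell_p(\Gamma)$, $2\le p<\infty$ \cite{JTZ}. Applying this to $X$ and $X^*$ and passing to adjoints, we obtain (G).

For completeness we recall why the injection exists. By Pisier's theorem \cite{P}, $Z$ can be renormed so that
$$
\|(x+y)/2\|^p+c\|x-y\|^p\le(\|x\|^p+\|y\|^p)/2
$$
for some $p\ge 2$ and $c>0$. Hence $2c\|x-Px\|^p\le\|x\|^p-\|Px\|^p$ for each projection $P$ of norm one. Now use induction on the density character, the separable case being clear. A non-separable reflexive space has a projectional resolution of the identity $(P_\alpha)$ \cite[Chapter VI]{DGZ}, and the last inequality gives
$$
2c\sum_\alpha\|(P_{\alpha+1}-P_\alpha)x\|^p\le\|x\|^p.
$$
The blocks $P_\omega Z$ and $(P_{\alpha+1}-P_\alpha)Z$ have smaller density. The direct sum of injections of norm at most one on these blocks is the required operator.

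From now on we assume (G). We may decrease $q$, so we suppose that its conjugate exponent $p$ is an even integer with $p\ge4$. Write $\ell_r$ for $\ell_r(\Gamma)$, and let
$$
S\colon\ell_q\to X,\qquad U\colon\ell_q\to X^*
$$
be operators with dense ranges. Note that $S\ell_1$ and $U\ell_1$ are dense as well. Put $Z_n=\{Sa:\|a\|_1\le n\}$.

\subsection{A class of convex functions}

Let $\cC$ be the class of convex Lipschitz functions $F\colon X\to\R$ with the following property. For all $R,\eta>0$ there is a convex analytic function $\widetilde F\colon X\to\R$, bounded on bounded sets, such that
$$
\widetilde F\ge F\ \text{ on }X,\qquad \widetilde F\le F+\eta\ \text{ on }B_R.
$$
This class is a convex cone. On any ball, its members are uniform limits of regular functions.

The class contains an equivalent norm. Indeed, let $N$ be an analytic norm, and write $X=Y\oplus\R e$, where $Y$ is a closed hyperplane and $N(e)=1$. Put $\|y+te\|=N(y)+|t|$. For $\delta>0$ we have $y+\delta e\ne0$, so the convex function
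$$
N(y+\delta e)+\sqrt{t^2+\delta^2}+\delta
$$
is analytic on all of $X$. It lies between $\|\cdot\|$ and $\|\cdot\|+3\delta$. We use this norm on $X$, rescaled so that
$$
f\le\|\cdot\|\le Mf
$$
for some constant $M$.

\begin{lemma}\label{infconv}
If $F\in\cC$, then the function
$$
H_0(x)=\inf_{z\in Z_n}\big(f(z)+F(x-z)\big)
$$
belongs to $\cC$.
\end{lemma}

\begin{proof}
Let $L$ be the Lipschitz constant of $F$. Then $H_0$ is convex and $L$-Lipschitz. The function
$$
V(\xi)=\sup_{\|a\|_1\le n}\big(\langle a,\xi\rangle-f(Sa)\big),\qquad\xi\in\ell_p,
$$
satisfies the hypothesis of Theorem \ref{poly}. Given $R$ and $\eta$, choose a convex polynomial $A\ge V$ with $A(\xi)\le V(\xi)+\eta$ for $\|\xi\|_p\le L\|S\|$. Choose $\widetilde F\ge F$ as in the definition of $\cC$, with $\widetilde F\le F+\eta$ on $B_{R+n\|S\|}$. Consider the convex function
\begin{equation}\label{H}
H(x)=\inf_{a\in\ell_q}\big(\widetilde F(x-Sa)+A^*(a)\big).
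\end{equation}

Since $A^*(a)\le f(Sa)$ when $\|a\|_1\le n$, we have $H\le\widetilde F$ on $X$ and $H\le H_0+\eta$ on $B_R$. For a lower bound, let $y$ be a subgradient of $H_0$ at a point $x\in X$. Then $\|y\|\le L$, and so
$$
H^*(y)=\widetilde F^*(y)+A(S^*y)\le F^*(y)+V(S^*y)+\eta=H_0^*(y)+\eta.
$$
Therefore $H(x)\ge y(x)-H^*(y)\ge H_0(x)-\eta$. Thus $H+\eta$ is a suitable approximant, provided that $H$ is analytic.

Because $A$ is bounded on bounded sets, $A^*(a)/\|a\|_q\to\infty$ as $\|a\|_q\to\infty$. By reflexivity, the infimum in \eqref{H} is attained. A point $a$ is a minimizer if and only if $\xi=S^*\widetilde F'(x-Sa)$ belongs to $\partial A^*(a)$, that is, if and only if
\begin{equation}\label{opt}
a-A'\big(S^*\widetilde F'(x-Sa)\big)=0.
\end{equation}
The derivative of the left side with respect to $a$ is $I+T_1T_2$, where
$$
T_1=A''(\xi)\colon\ell_p\to\ell_q,\qquad T_2=S^*\widetilde F''(x-Sa)S\colon\ell_q\to\ell_p.
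$$
Both operators are symmetric and nonnegative. Since $q<p$, Pitt's theorem shows that $T_1$ is compact. If $h+T_1T_2h=0$, then
$$
\langle h,T_2h\rangle+\langle T_1T_2h,T_2h\rangle=0.
$$
Hence $\langle h,T_2h\rangle=0$, so $T_2h=0$ and $h=0$. By the Fredholm alternative, $I+T_1T_2$ is invertible. Equation \eqref{opt} therefore has an analytic solution $a(x)$ near any given point. There we have
$$
H(x)=\widetilde F(x-Sa(x))+\langle a(x),\xi(x)\rangle-A(\xi(x)),
$$
which is analytic.
\end{proof}

\subsection{The construction of $\nu$}

Fix $0<\eta<1/2$. The set $K^\circ=\{y\in X^*:y\le f\}$ is convex and has nonempty interior. Define
$$
l_n(x)=\sup\{(Ua)(x):\|a\|_1\le n,\ Ua\in K^\circ\}.
$$
This is the composition of $U^*|_X\colon X\to\ell_p$ with a function to which Theorem \ref{poly} applies, so $l_n\in\cC$. Also $l_n\le f$. By Lemma \ref{infconv}, the functions
\begin{align*}
u_n(x)&=\inf_{z\in Z_n}\big(f(z)+2\|x-z\|\big),\\
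v_n(x)&=\inf_{z\in Z_n}\big(f(z)+l_n(x-z)+\eta\|x-z\|\big)
\end{align*}
belong to $\cC$. The sets $Z_n$ increase and have dense union, so $u_n$ decreases pointwise to $f$. Clearly $u_1(0)=0$ and $v_n\le u_n$. Taking $z=0$ gives
\begin{equation}\label{upper}
v_n\le f+\eta\|\cdot\|\le(1+M\eta)f.
\end{equation}

We claim that
\begin{equation}\label{lower}
\text{for every }x\in X\text{ there is }n\text{ with }v_n(x)\ge f(x).
\end{equation}
Take $y\in K^\circ$ with $y(x)=f(x)$. Then take $a\in\ell_1$ with $Ua\in K^\circ$ and $\|Ua-y\|\le\eta$. For $n\ge\|a\|_1$ we have $l_n+\eta\|\cdot\|\ge y$. Hence
$$
v_n(x)\ge\inf_z\big(y(z)+y(x-z)\big)=f(x).
$$

Apply Theorem \ref{glue} to $u_n-1$ and $v_n-1$ on a ball $B$ that contains $\{f\le1\}$. Put $r=(1-\eta)/(1+M\eta)$. By \eqref{upper} and \eqref{lower}, the resulting function $\Psi$ is analytic on $\{f<1\}$, and
$$
\Psi\le\eta\ \text{ on }\{f\le r\},\qquad\Psi\ge1\ \text{ on }B\cap\{f\ge1\}.
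$$
If $f$ is even, replace $\Psi$ by its even part, which has the same properties.

The set $K=\{\Psi\le1/2\}$ is closed and convex, and $\{f\le r\}\subset K\subset\{f<1\}$. Its gauge $\nu$ satisfies $f\le\nu\le f/r$. At each boundary point $x$ of $K$ the function $\Psi$ is analytic and equals $1/2$. By convexity,
$$
\Psi'(x)x\ge\Psi(x)-\Psi(0)>0.
$$
The implicit function theorem, applied to the equation $\Psi(x/\nu(x))=1/2$, shows that $\nu$ is analytic away from the origin. Since $r\to1$ as $\eta\to0$, this proves Theorem \ref{main}.

\begin{remark}\label{functions}
Under the same hypotheses, every convex Lipschitz function $F$ on $X$ is a uniform limit of convex analytic functions on each ball $B_R$. Indeed, the proof applies to $X\oplus\R$, which satisfies (G) and has a norm in the class $\cC$. For large $T$ consider the convex body
$$
\{(x,t):\|x\|\le R+1,\ F(x)\le t\le T\}.
$$
Given $\eta>0$, the theorem provides a body $K$ inside it that has an analytic gauge (relative to an interior point) and whose interior contains $(x,F(x)+\eta)$ for all $x\in B_R$. Over $B_R$, the lower boundary of $K$ is the graph of a convex function between $F$ and $F+\eta$. This function is analytic, because the vertical lines over $B_R$ meet the interior of $K$ and so are transversal to its boundary.
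\end{remark}

\section{The proof of Theorem \ref{glue}}

By a \emph{small ball} we mean an open ball in the complexification of $X$ that has radius at most $1$, is centered in $B$, and has all its real points in $B$. The work lies in the next lemma, which lets one convex function inherit the complex neighborhoods of another.

\begin{lemma}\label{step}
Let $\tau\ge0$ be regular on $B$, and let $G$ be a uniform limit of regular functions on $B$. Suppose that $G\le0$ at the origin and on the set $\{\tau\le2\}$. Then for every $\eta>0$ there is a regular function $F\ge0$ such that

\textup{1)} $|F-G^+|\le\eta$ on $B$;

\textup{2)} if $\tau$ extends holomorphically to a small ball $\cO$ with $|\tau|\le1/2$ there, then $F$ extends holomorphically to $\cO$ with $|F|\le\eta$ there.
\end{lemma}

\subsection{The proof of Theorem \ref{glue}, assuming Lemma \ref{step}}

Put $\delta_n=2^{-n}\min(\eta,-u_1(0))$. We construct regular functions $\tau_n,F_n\ge0$, $n\ge1$, with
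\begin{equation}\label{tau}
\Big|\tau_n-\frac{5(u_n+\delta_n)^+}{\delta_n}\Big|\le\frac14,\qquad
\Big|F_n-\frac{2(v_n+\delta_{n+1})^+}{\delta_{n+1}}\Big|\le2^{-n}\eta.
\end{equation}
To get $\tau_1$, use the lemma with $\tau\equiv3$.

Suppose that $\tau_n$ has been found. Where $\tau_n\le2$, the first inequality in \eqref{tau} gives $u_n\le-\delta_{n+1}$. So the functions
$$
\frac{5(u_{n+1}+\delta_{n+1})}{\delta_{n+1}}\quad\text{and}\quad\frac{2(v_n+\delta_{n+1})}{\delta_{n+1}}
$$
are nonpositive on $\{\tau_n\le2\}$. They are also nonpositive at the origin. Apply the lemma to them with $\tau=\tau_n$ and with errors $1/4$ and $2^{-n}\eta$, respectively. This defines $\tau_{n+1}$ and $F_n$.

The function $\Psi=\sum_nF_n$ is convex and lower semicontinuous, and properties 2) and 3) follow from \eqref{tau}. To prove 1), suppose that $\inf_nu_n(x)<0$. Then $u_n(x)+\delta_n\le0$ for some $n$, and so $\tau_n(x)\le1/4$. Choose a small ball $\cO$ about $x$ on which $\tau_n$ is holomorphic and $|\tau_n|\le1/2$. By part 2) of the lemma and induction, for every $j\ge n$ the functions $\tau_{j+1}$ and $F_j$ extend holomorphically to \emph{the same} ball $\cO$, with
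$$
|\tau_{j+1}|\le1/4,\qquad|F_j|\le2^{-j}\eta.
$$
Thus $\sum_{j\ge n}F_j$ converges uniformly on $\cO$. The finitely many remaining terms are analytic on $B$, and 1) follows.

\subsection{A Gaussian partition of unity}

We turn to Lemma \ref{step}. Approximating $G$ from below, we may assume that $G$ is regular and that, for some $c\in(0,1]$,
\begin{equation}\label{margin}
G\le-c\quad\text{at the origin and on }\{\tau\le2\}.
\end{equation}

Let $\lambda\ge1$ be a large parameter. In the rest of this section, constants do not depend on $\lambda$ or $\cO$. Normalizing two Gaussians, we obtain an analytic partition of unity $\{\gamma,1-\gamma\}$ on $\R$:
$$
\gamma(t)=\frac{e^{-\lambda(t-2)^2/4}}{e^{-\lambda t^2/4}+e^{-\lambda(t-2)^2/4}}=\frac1{1+e^{-\lambda(t-1)}}.
$$
We have
\begin{equation}\label{gamma}
\gamma'=\lambda\gamma(1-\gamma),\qquad|\gamma''|\le\lambda^2(1-\gamma).
\end{equation}
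Also $1-\gamma(t)\le e^{-\lambda}$ for $t\ge2$. For large $\lambda$, the function $\gamma$ is holomorphic near the closed disk $|t|\le1/2$ and satisfies $|\gamma|\le2e^{-\lambda/2}$ on it.

Use this partition to interpolate between the points $0$ and $x$. That is, put
$$
g(x)=\gamma(\tau(x)),\qquad s(x)=G\big(g(x)x\big),\qquad x\in B.
$$
The function $s$ is Lipschitz and analytic, and $|s|\le b:=\sup_B|G|$. Convexity of $G$ and \eqref{margin} give
\begin{equation}\label{values}
s\le-c\ \text{ on }\{\tau\le2\},\qquad|s-G|\le Ce^{-\lambda}\ \text{ on }\{\tau\ge2\}.
\end{equation}

Let $\cO$ be as in part 2) of the lemma. For $z\in\cO$ we have $\|g(z)z\|\le Ce^{-\lambda/2}$. Only the analyticity of $G$ \emph{at the origin} is now needed to conclude that, for large $\lambda$,
\begin{equation}\label{complex}
s\text{ extends holomorphically to }\cO,\quad\text{with }|s-G(0)|\le c/2.
\end{equation}

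\subsection{The estimate of $\ddot s$}

The function $s$ need not be convex. Fix $x\in B$ and $h\in X$, and let $y=G'(g(x)x)$. Then $|y(x)|\le C$, because $G$ is Lipschitz. Since $G''\ge0$,
$$
\dot s=g\,y(h)+\dot g\,y(x),\qquad\ddot s\ge2\dot g\,y(h)+\ddot g\,y(x).
$$
Eliminating $y(h)$, we find that
$$
\ddot s\ge2\frac{\dot g}{g}\,\dot s+\Big(\ddot g-\frac{2\dot g^2}{g}\Big)y(x).
$$
By \eqref{gamma} and the inequality $\ddot\tau\ge0$,
$$
\frac{\dot g}{g}=\lambda(1-g)\dot\tau,\qquad
|\ddot g|+\frac{2\dot g^2}{g}\le3\lambda^2(1-g)(\dot\tau^2+\ddot\tau).
$$
Together with $2\lambda|\dot\tau\dot s|\le\dot s^2+\lambda^2\dot\tau^2$, this gives a constant $C_0$ such that
\begin{equation}\label{defect}
\ddot s\ge-(1-g)\big(\dot s^2+C_0\lambda^2(\dot\tau^2+\ddot\tau)\big).
\end{equation}

The expression in parentheses is dominated by the second derivative of a function built from $s$ and $\tau$ alone. Namely, let
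$$
\Xi=e^{2s+2b}+3e^{4b}C_0\lambda^2e^{\tau}.
$$
By \eqref{defect}, the second derivative of the first term is
$$
e^{2s+2b}(4\dot s^2+2\ddot s)\ge2\dot s^2-2e^{4b}C_0\lambda^2(\dot\tau^2+\ddot\tau).
$$
The second derivative of $e^\tau$ is at least $\dot\tau^2+\ddot\tau$, since $\tau\ge0$. Hence
\begin{equation}\label{control}
\ddot\Xi\ge\dot s^2+C_0\lambda^2(\dot\tau^2+\ddot\tau)\ge0,\qquad\ddot s\ge-(1-g)\ddot\Xi.
\end{equation}
Moreover $|\Xi|\le C\lambda^2$ on $B$ and, by \eqref{complex}, on $\cO$.

\subsection{The correction}

Let $\chi(t)=\lambda^{-1}\log(1+e^{\lambda t})$. This function is convex, and
$$
0\le\chi(t)-t^+\le\lambda^{-1},\qquad0<\chi'(t)\le\min(1,e^{\lambda t}).
$$
Define
$$
F=\chi(s)+e^{-c\lambda}\,\Xi.
$$
Then $F$ is nonnegative, Lipschitz and analytic. On $\{\tau\le2\}$ we have $\chi'(s)\le e^{-c\lambda}$, by \eqref{values}. On $\{\tau\ge2\}$ we have $1-g\le e^{-\lambda}\le e^{-c\lambda}$. So \eqref{control} gives, at every point of $B$,
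$$
\ddot F\ge\big(e^{-c\lambda}-\chi'(s)(1-g)\big)\ddot\Xi\ge0.
$$
Thus $F$ is regular.

By \eqref{margin} and \eqref{values},
$$
|F-G^+|\le\lambda^{-1}+Ce^{-\lambda}+C\lambda^2e^{-c\lambda}\quad\text{on }B.
$$
On $\cO$ we have $\operatorname{Re}s\le-c/2$, by \eqref{complex}. Hence $F$ extends holomorphically to $\cO$, and for large $\lambda$ it satisfies
$$
|F|\le2e^{-c\lambda/2}+C\lambda^2e^{-c\lambda}\quad\text{on }\cO.
$$
Both bounds tend to zero as $\lambda\to\infty$. This proves Lemma \ref{step}, and with it Theorem \ref{glue}.

\section{The proof of Theorem \ref{poly}}

Let $n\ge1$ be a Lipschitz constant of $V$ with respect to $\|\cdot\|_\infty$. Put $\rho=2R$ and $q=p/(p-1)$. We shall construct $A$ with error $9\eta$ in place of $\eta$. In this section ``bounded'' means bounded independently of the points and of the subsets of $\Gamma$ under consideration.

\subsection{A family of affine functions}

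The function
$$
k(a)=\sup_{\xi\in B_\rho}\big(\langle a,\xi\rangle-V(\xi)\big)
$$
is convex and $\rho$-Lipschitz on $\ell_q$. For a small $\delta\in(0,1)$ put
$$
\Lambda=\{a\in(\delta\Z)^\Gamma:\|a\|_1\le n\},\qquad
\varphi_a(\xi)=\langle a,\xi\rangle-k(a)-\frac\eta n\|a\|_1,
$$
and let $V_1=\sup_{a\in\Lambda}\varphi_a$. The last term of $\varphi_a$ favors small supports; a penalty with the same purpose is used in \cite{BS,ST}.

Clearly $V_1\le V$ on $B_\rho$. Given $\xi\in B_\rho$, take a subgradient $a^0$ of $V$ at $\xi$. Then $\|a^0\|_1\le n$ and $V(\xi)=\langle a^0,\xi\rangle-k(a^0)$. Rounding the coordinates of $a^0$ towards zero gives a point $a\in\Lambda$. The inequality
\begin{equation}\label{interp}
\|d\|_q\le\|d\|_\infty^{1/p}\|d\|_1^{1/q}
\end{equation}
shows that $\|a-a^0\|_q\le\delta^{1/p}n^{1/q}$. So we can fix $\delta$ such that
$$
V-2\eta\le V_1\le V\quad\text{on }B_\rho.
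$$

Put $\kappa=\eta\delta/(4n)$. We claim that the sets
$$
\Lambda(\xi)=\{a\in\Lambda:\varphi_a(\xi)\ge V_1(\xi)-3\kappa\},\qquad\xi\in B_\rho,
$$
have bounded cardinality. Identify $a\in\Lambda$ with the set $\{(\alpha,a_\alpha):a_\alpha\ne0\}$, which has at most $n/\delta$ elements. The sunflower lemma of Erd\H os and Rado \cite{ER} says that any sufficiently large family of sets of this size has $r+1$ members whose pairwise intersections all coincide. Here ``sufficiently large'' depends only on $r$ and $n/\delta$.

Suppose that $\Lambda(\xi)$ is that large. Discarding one member, we obtain elements $a_i=b+d_i$, $1\le i\le r$, of $\Lambda(\xi)$ such that $b\in\Lambda$ and $\|a_i\|_1\ge\|b\|_1+\delta$. Moreover, each $\alpha\in\Gamma$ lies in the supports of at most $2n/\delta$ of the $d_i$. The average $d=r^{-1}\sum_id_i$ therefore satisfies $\|d\|_\infty\le2n^2/(\delta r)$ and $\|d\|_1\le n$. Since $k$ is convex and $\rho$-Lipschitz,
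$$
\varphi_b(\xi)\ge\frac1r\sum_{i=1}^r\varphi_{a_i}(\xi)+4\kappa-2\rho\|d\|_q\ge V_1(\xi)+\kappa-2\rho\|d\|_q.
$$
By \eqref{interp}, the right side exceeds $V_1(\xi)$ if $r$ is large enough, independently of $\xi$. This contradiction proves the claim.

\subsection{Reduction to boundedly many variables}

Take a convex function $\chi\in C^\infty(\R)$ that vanishes on $(-\infty,0]$, is positive elsewhere, and has $\chi(\kappa)=1$. For each $j\ge1$, the equation $\sum_{i=1}^j\chi(s_i-w)=1$ defines a smooth symmetric function $w=\Theta_j(s_1,\dots,s_j)$ on $\R^j$. Put
$$
W(\xi)=\inf\Big\{w:\sum_{a\in\Lambda}\chi(\varphi_a(\xi)-w)\le1\Big\},\qquad\xi\in B_\rho.
$$
This function is convex, and $V_1-\kappa\le W\le V_1$. In particular, $|W-V|\le3\eta$. Furthermore,
\begin{equation}\label{local}
W(\xi)=\Theta_{|\cF|}\big((\varphi_a(\xi))_{a\in\cF}\big)
\end{equation}
whenever the finite set $\cF\subset\Lambda$ contains all $a$ with $\varphi_a(\xi)\ge V_1(\xi)-\kappa$.

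Let $t=\kappa/n$, and fix an integer $m\ge(2\rho/t)^p$. Below, $E$ and $I$ range over subsets of $\Gamma$ with at most $m$ elements. Let $\cF(E)$ be the union of the sets $\Lambda(z)$ over those $z\in B_\rho\cap(t\Z)^\Gamma$ that are supported in $E$. Its cardinality is bounded. Denote by $W_E$ the right side of \eqref{local} with $\cF=\cF(E)$. It is a smooth function on all of $\ell_p$.

Suppose that $\xi\in B_\rho$ and $|\xi_\alpha|<t$ for $\alpha\notin E$. Rounding $\xi$ towards zero gives one of the points $z$ above, with $\|\xi-z\|_\infty\le t$. The functions $\varphi_a$ and $V_1$ are $n$-Lipschitz for $\|\cdot\|_\infty$. So $\varphi_a(\xi)\ge V_1(\xi)-\kappa$ implies $a\in\Lambda(z)$, and consequently $W(\xi)=W_E(\xi)$.

Take $\psi\in C^\infty(\R)$ with $\psi(s)=0$ for $|s|\le t/2$ and $\psi(s)=1$ for $|s|\ge t$. A point of $B_\rho$ has at most $m$ coordinates of modulus greater than $t/2$. Hence the functions
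$$
\prod_{\alpha\in E}\psi(\xi_\alpha)\prod_{\alpha\notin E}(1-\psi(\xi_\alpha))
$$
are locally finite on $B_\rho$ and have sum $1$. Where the function indexed by $E$ is nonzero, $W=W_E$. Expanding the second product, we obtain on $B_\rho$
\begin{equation}\label{expansion}
W=\sum_I\mu_Iw_I,\qquad\mu_I(\xi)=\prod_{\alpha\in I}\xi_\alpha^p,
\end{equation}
where
$$
w_I(\xi)=\prod_{\alpha\in I}\frac{\psi(\xi_\alpha)}{\xi_\alpha^p}\sum_{E\subset I}(-1)^{|I\setminus E|}W_E(\xi).
$$
Each $w_I$ is a smooth function of the coordinates in a set $J(I)\subset\Gamma$ of bounded cardinality. Its derivatives of order at most three on the cube $[-\rho,\rho]^{J(I)}$ are bounded.

Let $\theta>0$. By the theorems of Arzel\`a--Ascoli and Weierstrass, there are polynomials $P_I$ in the same coordinates, with bounded degrees and coefficients, such that $\|w_I-P_I\|_{C^2}\le\theta$ on these cubes. Write $Q(\xi)=\|\xi\|_p^p$. Since $\sum_I|\mu_I|\le(1+Q)^m$, also for complex $\xi$, the sum
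$$
P=\sum_I\mu_IP_I
$$
is a continuous polynomial on $\ell_p$ and may be differentiated term by term.

\subsection{Restoring convexity}

Fix $\xi,h\in\ell_p$, and put
$$
\sigma=\sum_\alpha\xi_\alpha^{p-2}h_\alpha^2,\qquad
\pi=\sum_I\mu_I\sum_{\beta\in J(I)}h_\beta^2,\qquad
\omega_I=\sum_{\alpha\in I}\xi_\alpha^{p-2}h_\alpha^2\,\mu_{I\setminus\{\alpha\}}.
$$
Direct differentiation and the Cauchy--Schwarz inequality give
\begin{equation}\label{monomials}
|\ddot\mu_I|\le mp^2\omega_I,\qquad\dot\mu_I^2\le mp^2\mu_I\omega_I,\qquad\sum_I\omega_I\le(1+Q)^m\sigma.
\end{equation}
Suppose that each $r_I$ is a function of the coordinates in $J(I)$, and that its partial derivatives of order $0$, $1$ and $2$ at $\xi$ are at most $L$ in modulus. Then \eqref{monomials} and the product rule give
\begin{equation}\label{error}
\sum_I\big|(\mu_Ir_I)''(\xi)(h,h)\big|\le CL(1+Q)^m(\pi+\sigma).
\end{equation}

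We need a polynomial whose second derivative dominates $\pi+\sigma$. Let $Q_I=\sum_{\beta\in J(I)}\xi_\beta^2$, so that $Q_I\le C(1+Q)$. By \eqref{monomials},
$$
(\mu_IQ_I)''(\xi)(h,h)\ge\mu_I\sum_{\beta\in J(I)}h_\beta^2-5mp^2Q_I\omega_I.
$$
The sum of the right sides over $I$ is at least $\pi-C(1+Q)^{m+1}\sigma$. Also $\ddot Q=p(p-1)\sigma$. Therefore, for a sufficiently large $C_1$, the positive polynomial
$$
\Xi=\sum_I\mu_IQ_I+C_1(1+Q)^{m+2}
$$
satisfies $\ddot\Xi\ge\pi+\sigma$ on all of $\ell_p$. Note that $\Xi$ does not depend on $\theta$.

Apply \eqref{error} to $r_I=w_I-P_I$ and use \eqref{expansion}. On $B_\rho$ we get
$$
|P-W|\le C_2\theta,\qquad\ddot P\ge\ddot W-C_2\theta\,\ddot\Xi\ge-C_2\theta\,\ddot\Xi,
$$
where $C_2$ is independent of $\theta$. So $P_1=P+C_2\theta\,\Xi$ is convex on $B_\rho$. Fix $\theta$ so small that $|P_1-V|\le4\eta$ on $B_\rho$.

It remains to deal with the complement of $B_\rho$. Applying \eqref{error} to $r_I=P_I$, we find $j$ and $C$ such that, on all of $\ell_p$,
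\begin{equation}\label{growth}
\ddot P_1\ge-C(1+Q)^j\,\ddot\Xi,\qquad|P_1|+|V|\le C(1+Q)^j.
\end{equation}
Choose $c>0$ so small that the convex polynomial
$$
Y=\frac{Q+c\,\Xi}{2R^p}
$$
is at most $3/4$ on $B_R$. Outside $B_\rho$ we have $Y\ge Q/(2R^p)\ge2$. The second derivative of $Y^N$ is at least $NY^{N-1}c\,\ddot\Xi/(2R^p)$. By \eqref{growth}, for large $N$ the polynomial
$$
A=P_1+4\eta+Y^N
$$
is convex on $\ell_p$ and satisfies $A\ge V$ everywhere. If also $(3/4)^N\le\eta$, then $A\le V+9\eta$ on $B_R$. This proves Theorem \ref{poly}.

\section{Examples}

Suppose that $\Phi\colon X\to\R$ is even, convex and analytic, that $\Phi(0)=0$, and that $\{\Phi\le1\}$ is bounded. Then the gauge of this set is an analytic norm, by the argument at the end of Section 2.3.

\begin{ex}
Theorem \ref{main} applies to the following spaces.

1) The spaces $L_p(\mu)$ and $c_0\oplus L_p(\mu)$, where $p$ is even and $\mu$ is an arbitrary measure. For the second space take
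$$
\Phi(x,g)=\sum_jx_j^{2j}+\int g^p\,d\mu,
$$
and note that (G) passes to finite direct sums. This includes $c_0\oplus\ell_2$ and $\ell_4(\Gamma)$ for uncountable $\Gamma$.

2) The $c_0$-sum of the spaces $\ell_2,\ell_4,\ell_6,\dots$. Take $\Phi(x)=\sum_j\|x_j\|_{2j}^{2j}$. The complexified series converges locally uniformly, because $\|x_j\|_{2j}\to0$. This space contains both $c_0$ and $\ell_2$. Hence it has no separating polynomial and no equivalent polyhedral norm.
\end{ex}

The last example shows that the ball in Remark \ref{functions} cannot be replaced by the whole space. It is suggested by Wells's use of the negative cone of $\ell_2$ in \cite{We}.

\begin{ex}
For $x\in\ell_2$ let $x^+=(x_i^+)_i$. The function $F(x)=\|x^+\|$ is convex and Lipschitz, but there is no convex $g\in C^2(\ell_2)$ for which $g-F$ is bounded.
\end{ex}

\begin{proof}
Suppose that $|g-F|\le b$. Then $g$ is bounded above on each ray $\{x-te_i:t\ge0\}$. By convexity, $g(x-te_i)\le g(x)$ for $t\ge0$. Taylor's formula now gives
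\begin{equation}\label{flat}
g(x+te_i)-g(x)\le g(x+te_i)-g(x-te_i)=2t\,g'(x)e_i+o(t^2)
\end{equation}
as $t\to0^+$, uniformly in $i$.

Take $R>8b$, and let $K$ be the set of points of norm at most $R$ with nonnegative coordinates. Stegall's variational principle \cite{St} says that a lower semicontinuous function, bounded below on a bounded closed convex subset of a reflexive space, attains its minimum after some arbitrarily small linear perturbation. So there is $y\in\ell_2$ with $\|y\|<1/4$ such that
$$
g(x)-\frac{\|x\|^2}{2R}+\langle y,x\rangle
$$
attains its minimum over $K$ at some point $x$. This expression is at most $b$ at the origin, and at least $R/4-b>b$ at points of $K$ of norm $R$. Hence $\|x\|<R$, and $x+te_i\in K$ for all $i$ when $t>0$ is small. Minimality gives
$$
g(x+te_i)-g(x)\ge\frac{2tx_i+t^2}{2R}-ty_i.
$$
As $i\to\infty$, the numbers $x_i$, $y_i$ and $g'(x)e_i$ tend to zero. Comparing with \eqref{flat}, we get $t^2/(2R)\le o(t^2)$, a contradiction.
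\end{proof}

\begin{thebibliography}{DFH2}

\bibitem[BS]{BS} V. Bible and R. J. Smith, \emph{Smooth and polyhedral approximation in Banach spaces}, J. Math. Anal. Appl. 435 (2016); arXiv:1509.00369.

\bibitem[CH]{CH} M. Cepedello Boiso and P. H\'ajek, \emph{Analytic approximations of uniformly continuous functions in real Banach spaces}, J. Math. Anal. Appl. 256 (2001), 80--98.

\bibitem[DFH1]{DFH1} R. Deville, V. Fonf and P. H\'ajek, \emph{Analytic and $C^k$ approximations of norms in separable Banach spaces}, Studia Math. 120 (1996), 61--74.

\bibitem[DFH2]{DFH2} R. Deville, V. Fonf and P. H\'ajek, \emph{Analytic and polyhedral approximation of convex bodies in separable polyhedral Banach spaces}, Israel J. Math. 105 (1998), 139--154.

\bibitem[DGZ]{DGZ} R. Deville, G. Godefroy and V. Zizler, \emph{Smoothness and renormings in Banach spaces}, Longman, Harlow, 1993.

\bibitem[ER]{ER} P. Erd\H os and R. Rado, \emph{Intersection theorems for systems of sets}, J. London Math. Soc. 35 (1960), 85--90.

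\bibitem[FWZ]{FWZ} M. Fabian, J. H. M. Whitfield and V. Zizler, \emph{Norms with locally Lipschitzian derivatives}, Israel J. Math. 44 (1983), 262--276.

\bibitem[F]{Fry} R. Fry, \emph{Analytic approximation on $c_0$}, J. Funct. Anal. 158 (1998), 509--520.

\bibitem[HJ]{HJ} P. H\'ajek and M. Johanis, \emph{Smooth analysis in Banach spaces}, De Gruyter, Berlin, 2014.

\bibitem[HT]{HT} P. H\'ajek and J. Talponen, \emph{Smooth approximations of norms in separable Banach spaces}, Q. J. Math. 65 (2014); arXiv:1105.6046.

\bibitem[HTr]{HTr} P. H\'ajek and S. Troyanski, \emph{Analytic norms in Orlicz spaces}, Proc. Amer. Math. Soc. 129 (2001), 713--717.

\bibitem[Ha]{Ha} P. Hartman, \emph{On functions representable as a difference of convex functions}, Pacific J. Math. 9 (1959), 707--713.

\bibitem[JTZ]{JTZ} K. John, H. Toru\'nczyk and V. Zizler, \emph{Uniformly smooth partitions of unity on superreflexive Banach spaces}, Studia Math. 70 (1981), 129--137.

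\bibitem[K]{K} J. Kurzweil, \emph{On approximation in real Banach spaces}, Studia Math. 14 (1954), 214--231.

\bibitem[P]{P} G. Pisier, \emph{Martingales with values in uniformly convex spaces}, Israel J. Math. 20 (1975), 326--350.

\bibitem[ST]{ST} R. J. Smith and S. Troyanski, \emph{Approximation of norms on Banach spaces}, arXiv:1804.05660.

\bibitem[SSV]{SSV} W. Smith, D. M. Stolyarov and A. Volberg, \emph{Uniform approximation of Bloch functions and the boundedness of the integration operator on $H^\infty$}, Adv. Math. 314 (2017), 185--202.

\bibitem[St]{St} C. Stegall, \emph{Optimization of functions on certain subsets of Banach spaces}, Math. Ann. 236 (1978), 171--176.

\bibitem[Wa]{W} Z. Wang, \emph{Whitney-type real-analytic approximation on Banach spaces I: the $C^0$ and $C^1$ cases}, arXiv:2611.12181.

\bibitem[We]{We} J. C. Wells, \emph{Differentiable functions on Banach spaces with Lipschitz derivatives}, J. Differential Geom. 8 (1973), 135--152.

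\bibitem[Wh]{Wh} H. Whitney, \emph{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. 36 (1934), 63--89.

\end{thebibliography}
\end{document}
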